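\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Rectangular diagrams of fibered links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that every fibered link in the three-sphere has a rectangular (grid) diagram whose Alexander function attains its maximum at exactly one state. This answers a question of Ozsv\'ath, Stipsicz, and Szab\'o, and characterizes fibered links by an elementary property of their diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our purpose is to show that the fiberedness of a link can always be seen from a suitable rectangular diagram, without computing any homology.

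A rectangular diagram of size~$n$ has~$n!$ states, and each state has an Alexander grading, which is a sum of winding numbers up to a sign and a constant. By the work of C.\,Manolescu, P.\,Ozsv\'ath, and S.\,Sarkar~\cite{mos}, the states generate a complex that computes knot Floer homology. A link is fibered precisely when this homology has rank one in the top Alexander grading. The necessity is due to P.\,Ozsv\'ath and Z.\,Szab\'o~\cite{os}, and the sufficiency to P.\,Ghiggini~\cite{gh} and Y.\,Ni~\cite{ni}. Thus, a diagram that has only one state of the highest grading represents a fibered link. We call such diagrams \emph{monic}.

The book~\cite{oss} raises the question whether every fibered knot has a monic diagram. The closest earlier work is the computer search of P.\,Itzlinger~\cite{it}, who found such diagrams for all but twelve of the fibered prime knots with at most thirteen crossings. We prove that the answer is affirmative for all fibered knots and links. The proof gives no useful bound on the size of the diagram.

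The guiding idea comes from the work of M.\,Chernavskikh and I.\,Dynnikov~\cite{cd}. They put all leaves of a foliation in a book-like position at once, tolerating defects of a harmless kind. The foliation is then recorded by monotone curves in a two-torus together with finitely many bubble moves and flypes. We do the same with the fibration of a link complement. Since we need compact fibers bounded by a closed braid, we prove a version of their normalization from scratch and do not use their theorem.

Two things have to be added to this idea. First, normalized fibers meet the braid axis with both signs. For a single surface, the negative intersections are removed by a well-known procedure from the theory of braid foliations of D.\,Bennequin, J.\,Birman, and W.\,Menasco~\cite{be,bm}. We carry it out coherently for the entire fibration, which makes the fibration \emph{braided}. Second, a braided fibration has to be turned into a monic diagram. For this we approximate its monotone curves by staircases, whose steps are made in the order prescribed by a walk on a tree.

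Braided fibrations were studied by L.\,Rudolph~\cite{ru}, J.\,Montesinos and H.\,Morton~\cite{mm}, and H.\,Morton and M.\,Rampichini~\cite{mr}. B.\,Bode~\cite{bo} proved that several definitions of them are equivalent, and that fibered links of braid index at most three have braided fibrations. We recall, but have not been able to verify, an announcement by B.\,Bode and C.-S.\,Hsueh that all fibered links do. For this reason we claim no priority for that intermediate statement (Theorem~\ref{exch-thm}), and we include its proof.

In Section~\ref{diag-sec} we give the definitions and formulate the main result. Section~\ref{slit-sec} describes a way to obtain rectangular diagrams from loops of polynomials. In Section~\ref{walk-sec} it is used to construct a monic diagram from a braided fibration, and an example is given. In Section~\ref{normal-sec} we introduce normal fibers, and in Section~\ref{norm-sec} we normalize a fibration. In Section~\ref{neg-sec} the fibration is made braided, which finishes the proof.

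\section{Rectangular diagrams of links and their states}\label{diag-sec}
All links are oriented. We put~$\mathbb S^1=\mathbb R/\mathbb Z$ and denote the coordinates on~$\mathbb T^2=\mathbb S^1\times\mathbb S^1$ by~$\theta$ and~$\varphi$.

\begin{defi}
A \emph{rectangular diagram of a link} is a finite set~$R\subset\mathbb T^2$ of points marked~$\mathsf X$ or~$\mathsf O$ such that each of the circles~$\theta=\mathrm{const}$ and~$\varphi=\mathrm{const}$ that meets~$R$ contains exactly one point of each kind.
\end{defi}

View~$\mathbb S^3$ as an open book whose pages are discs~$D_\varphi$ and whose binding~$U$ is parametrized by~$\theta$. The link represented by~$R$ is the union of arcs, one for each pair~$(\theta',\varphi),(\theta'',\varphi)\in R$, joining~$\theta'$ to~$\theta''$ in~$D_\varphi$ and oriented from~$\mathsf O$ to~$\mathsf X$. Other conventions may reverse the orientation of the link or of~$\mathbb S^3$. This is immaterial for us, since both operations preserve the class of fibered links.

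If~$|R|=2n$, the~$2n$ circles meeting~$R$ cut~$\mathbb T^2$ into~$n^2$ \emph{cells}. A \emph{state} is a set of~$n$ cells, one in each row and one in each column. The \emph{Alexander function}~$A$ on the set of states is determined, up to an additive constant, by the following rule~\cite[Chapter~4]{oss}. Let~$x$ contain the lower left and upper right corners of a rectangle~$r$, and let~$y$ be obtained from~$x$ by replacing them with the other two corners. Then
\begin{equation}\label{alex-eq}
A(x)-A(y)=\#(\mathsf X\cap r)-\#(\mathsf O\cap r).
\end{equation}
For a link with several components, $A$ is the sum of their Alexander gradings.

\begin{defi}
A rectangular diagram is \emph{monic} if~$A$ attains its maximum at exactly one state.
\end{defi}

\begin{lemm}\label{pot-lem}
Let~$H$ be a non-negative real function on the set of cells whose zeros form a state. Suppose that, for the four cells around each grid point,
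$$H(\mathrm{SW})+H(\mathrm{NE})-H(\mathrm{NW})-H(\mathrm{SE})$$
equals~$1$ if the point is marked~$\mathsf O$, equals~$-1$ if it is marked~$\mathsf X$, and vanishes otherwise. Then the diagram is monic.
\end{lemm}

\begin{proof}
Summing over the grid points in a rectangle and comparing with~\eqref{alex-eq} gives $A(x)=\mathrm{const}-\sum_{c\in x}H(c)$.
\end{proof}

Here is our main result.

\begin{theo}\label{main-thm}
A link in~$\mathbb S^3$ is fibered if and only if it is represented by a monic rectangular diagram.
\end{theo}

As explained in the introduction, the `if' part is known. The proof of the `only if' part is completed in Section~\ref{neg-sec}.

\section{Loops of polynomials and slits}\label{slit-sec}
Let~$p_\varphi$, $\varphi\in\mathbb S^1$, be a smooth loop of complex polynomials of degree~$b$ with leading coefficient~$1$ and simple roots. Identify each page~$D_\varphi$ with~$\mathbb C$ compactified by the circle at infinity, on which~$\theta=\arg z/2\pi$. The roots trace out a closed braid~$K$ with axis~$U$. Put~$\alpha=\arg p_\varphi/2\pi$.

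The \emph{ray of angle~$a\in\mathbb S^1$} from a root~$v$ is the curve that starts at~$v$ and on which~$\alpha=a$ and~$|p_\varphi|$ grows. It is \emph{regular} if it does not run into a critical point of~$p_\varphi$. A regular ray ends at a point~$\theta\in U$ with~$b\theta=a$. Distinct regular rays have distinct ends and can meet only at a common root.

\begin{defi}
A \emph{schedule} assigns a regular ray to every root at every moment~$\varphi$ so that the angle of the ray stays constant as the root moves, with~$n$ exceptional moments. At each of these, exactly one root is \emph{reset}, that is, exchanges its regular ray for another one. The family of rays at a root between two successive resets is called a \emph{slit}. We require that the~$n$ slits have pairwise distinct angles, and that each of them lasts less than a full turn.
\end{defi}

All rays of a slit~$u$ end at the same point~$\theta_u$, and these~$n$ points are distinct. At every moment, the complement of the~$b$ chosen rays in~$\mathbb C$ is simply connected, so~$\alpha$ has a real branch~$\widetilde\alpha$ on it. The values of~$\widetilde\alpha$ on the two sides of a chosen ray differ by~$1$. We call the smaller one the \emph{height} of the slit, or of its root. Heights are defined up to a common additive constant.

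On~$U$, the function~$\widetilde\alpha$ has slope~$b$ and drops by~$1$ at the end of each current slit~$u$, and the height of~$u$ is~$\widetilde\alpha(\theta_u+0)$. In particular, the differences of heights do not change between resets.

\begin{lemm}\label{sched-lem}
For each slit~$u$ of a schedule, put~$\mathsf X$ at~$(\theta_u,\varphi')$ and~$\mathsf O$ at~$(\theta_u,\varphi'')$, where~$\varphi'$ and~$\varphi''$ are the moments when~$u$ appears and disappears. This yields a rectangular diagram of~$K$.

Suppose that there is a unique lowest slit in each of the~$n$ time intervals between resets, and that each slit is the lowest in exactly one interval. Then this diagram is monic.
\end{lemm}

\begin{proof}
A slit~$u$ sweeps out a triangle with one side on~$K$ and the opposite vertex at~$\theta_u$. These triangles meet only at their vertices on~$K$. Pushing~$K$ across them gives a union of~$n$ arcs, each of which lies in a page and consists of the two rays exchanged at a reset. This proves the first claim.

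A row of cells corresponds to a time interval between resets. Normalize the function~$\widetilde\alpha|_U$ for this interval so that its infimum is zero. To the cell of this row whose left side is~$\theta=\theta_u$ assign the value~$H=\widetilde\alpha(\theta_u+0)$. Then~$H\geqslant0$, with equality if and only if~$u$ is the lowest current slit. So the zeros of~$H$ form a state.

The difference between the functions~$\widetilde\alpha|_U$ after and before a reset is piecewise constant. It jumps by~$1$ at the end of the disappearing slit, by~$-1$ at the end of the new one, and nowhere else. Thus, Lemma~\ref{pot-lem} applies.
\end{proof}

\section{Representing a braided fibration by a monic diagram}\label{walk-sec}
\begin{defi}[see~\cite{bo}]
The braid traced out by the roots of~$p_\varphi$ is \emph{P-fibered} if the map~$\alpha:(\mathbb C\times\mathbb S^1)\setminus K\rightarrow\mathbb S^1$ has no critical points.
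\end{defi}

\begin{prop}\label{walk-prop}
The closure of a P-fibered braid has a monic rectangular diagram.
\end{prop}

\begin{proof}
If~$b=1$, take the diagram of the unknot of size two. Let~$b\geqslant2$.

\smallskip\noindent\emph{The tree.}
Being P-fibered means that~$\partial\alpha/\partial\varphi\ne0$ at all critical points of all~$p_\varphi$, which is an open condition. So we may assume that each~$p_\varphi$ has~$b-1$ distinct critical values. For a critical point~$e$, let~$\sigma_e(\varphi)$ be the value of~$\alpha$ at~$e$. Then~$\sigma_e'\ne0$, and we call~$e$ \emph{rising} or \emph{falling} according to the sign. By general position, the graphs of the functions~$\sigma_e$ have only transverse double intersections, which occur at distinct moments.

Two curves with~$\alpha=\sigma_e$ and decreasing~$|p_\varphi|$ issue from~$e$. When the numbers~$\sigma_e$ are distinct, these curves end at two roots, and we regard their union as an edge, also denoted by~$e$. The edges form a tree whose vertices are all the roots. Indeed, their union is a deformation retract of the preimage of the star that joins~$0$ to the critical values, and this preimage is contractible.

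The tree changes only when~$\sigma_e=\sigma_{e'}$ and a curve descending from~$e'$ runs into~$e$. Just before and just after that moment, the curve passes on different sides of~$e$. So, if~$e=vw$, then~$e'$ changes from~$vx$ to~$wx$ for some third root~$x$. We call this a \emph{slide}.

The ray of angle~$a$ from~$v$ is regular unless~$a=\sigma_e$ for an edge~$e$ at~$v$. Suppose that the ends of an edge~$e=vw$ have slits of angles~$a_v,a_w$ and heights~$h_v,h_w$. Computing~$\widetilde\alpha$ on~$e$ from both ends gives
\begin{equation}\label{height-eq}
h_v+\{\sigma_e-a_v\}=h_w+\{\sigma_e-a_w\},
\end{equation}
where the braces denote the fractional part.

\smallskip\noindent\emph{Positions and steps.}
A \emph{position} is a choice of rays of the following kind. One root is distinguished and called the \emph{leader}. Every edge~$e$ has a \emph{near} and a \emph{far} end with respect to the leader. The angle~$u_e$ at the far end is slightly less than~$\sigma_e$, and we say that the slit at this end is \emph{attached} to~$e$. The angle at the near end lies outside the short arc~$I_e=[u_e;\sigma_e]$. By~\eqref{height-eq}, the heights strictly increase away from the leader, so the leader is the unique lowest root.

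Let~$v$ be the leader and let~$e=vw$. A \emph{step} along~$e$ is performed as follows. Choose a number~$u'$ slightly less than~$\sigma_e$ such that
\begin{enumerate}
\item[(a)] $u'>u_e$ if~$e$ is rising, and~$u'<u_e$ if~$e$ is falling;
\item[(b)] $u'\notin I_{e'}$ for all other edges~$e'$ at~$v$.
\end{enumerate}
Reset~$v$ to the angle~$u'$. Then replace~$I_e$ by~$[u';\sigma_e]$, and reset~$w$ to any angle outside the arcs of the edges at~$w$. The result is a position with leader~$w$.

Between the two resets, the heights increase away from~$e$ by~(b), and~$h_w-h_v=u_e-u'$. So the unique lowest slit is the new slit of~$v$ if~$e$ is falling, and the old slit of~$w$ if~$e$ is rising.

Suppose that a schedule consists of steps, that the rays form a position between the steps, and that each slit remains attached to the same edge during slides. Then a slit of the leader, or a slit attached to a falling edge, is the lowest only in the first interval of its life. A slit attached to a rising edge is the lowest only in the last interval of its life. By Lemma~\ref{sched-lem}, it remains to construct such a schedule.

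A step can be made in an arbitrarily short time, so we treat steps as instantaneous. All conditions on the angles are open, so the angles can be made distinct. When the leader has to wait, its angle is chosen far from all the arcs~$I_e$.

\smallskip\noindent\emph{Passing a slide.}
Let~$e=vw$ and~$e'$ be involved in a slide as above at the moment~$\varphi_*$, and let~$\sigma_*=\sigma_e(\varphi_*)$. Choose~$\delta>0$ so small that, during the \emph{window}~$[\varphi_*-\delta;\varphi_*+\delta]$, the values of~$\sigma$ at the other edges stay in small disjoint arcs away from~$\sigma_e$ and~$\sigma_{e'}$. We make no steps along those edges in the window, and we assume that their numbers~$u$ are low enough to serve throughout it. We enter the window with leader~$v$ and with very short arcs~$I_e,I_{e'}$. Here `very short' is meant in comparison with the distances between~$\sigma_*$, $\sigma_e$, and~$\sigma_{e'}$ at either end of the window.

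When the leader is the common end of~$e$ and~$e'$, it can make an \emph{excursion} along one of these edges and back. An excursion can change the number~$u$ of this edge by any amount we need in the direction allowed by~(a), provided that the old or the new value lies outside the arc of the other edge. Indeed, condition~(b) restricts only the outward step. In the first case we make almost the entire change on the way back, and in the second case on the way out.

Fix target values~$u_e^*<u_{e'}^*<\sigma_*$ very close to~$\sigma_*$, and proceed as follows.
\begin{enumerate}
\item At the beginning of the window, give the target values to the falling edges among~$e,e'$. If there are two, start with the one whose current~$u$ is lower.
\item Just before~$\varphi_*$, do the same for the rising edges.
\item Step along~$e$ to~$w$, changing~$u_e$ very little. This is allowed since~$u_e^*\notin I_{e'}$. Now let the slide occur. The far ends of all edges remain the same, and we still have a position.
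\item Just after~$\varphi_*$, give each falling edge among~$e,e'$ a value slightly below its~$\sigma(\varphi_*+\delta)$. If there are two, start with the one whose new value is higher.
\item At the end of the window, do the same for the rising edges.
\end{enumerate}
In each excursion of~(1) and~(2) the old value lies outside the other arc, and in each excursion of~(4) and~(5) the new value does. We leave the window with very short arcs~$I_e,I_{e'}$.

\smallskip\noindent\emph{Between the slides.}
Outside the windows, the values of~$\sigma$ at adjacent edges are separated by a positive constant. Subdivide this part of~$\mathbb S^1$ finely, including the ends of the windows among the subdivision points. At each subdivision point the leader makes a \emph{tour}, which is a walk that passes through all edges and ends at any desired root.

In a tour, each rising edge receives a value just below its current~$\sigma_e$. Each falling edge receives a value just below its~$\sigma_e$ at the next subdivision point. The exception is that the two edges about to be involved in a slide receive very short arcs. The change of~$u_e$ is shared among the steps along~$e$. Condition~(a) holds because~$\sigma_e$ is strictly monotone, and~(b) holds because the arcs of adjacent edges stay disjoint.

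The outcome of every tour can be prescribed in advance, so the process closes up after a full turn. Every root is reset in every tour, so we have obtained a schedule.
\end{proof}

\begin{exam}
For~$p_\varphi(z)=z^2-e^{6\pi\mathrm i\varphi}$, the knot~$K$ is a trefoil, and the tree is a single rising edge. Make seven steps at equal time intervals, each time giving the new leader the angle~$\sigma-1/2$. We get a monic diagram of size~$14$ with
$$\mathsf X:\ (10j,2j),\ (10j+3,2j+1),\qquad
\mathsf O:\ (10j,2j+3),\ (10j+3,2j+2),$$
where~$j=0,\ldots,6$ and the coordinates are taken modulo~$14$. The cells of the top state have their lower left corners at~$(10j,2j+2)$ and~$(10j+3,2j+1)$.
\end{exam}

\section{Normal fibers}\label{normal-sec}
From now on, $K$ is a fibered link positioned as a closed braid with axis~$U$, and~$g:\mathbb S^3\setminus U\rightarrow\mathbb S^1$ is the function equal to~$\varphi$ on~$D_\varphi$. By a \emph{fiber} we mean a page of some open book with binding~$K$.

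Let a fiber~$P$ be transverse to~$U$. The points of~$P\cap U$ are its \emph{poles}, and they have signs. Put~$P^\circ=P\setminus U$. The components of the level sets of~$g|_{P^\circ}$ are called \emph{leaves}. They are oriented so that they issue from positive poles and run into negative poles and into~$K$. We call~$P$ \emph{generic} if~$g|_{P^\circ}$ is a Morse function with distinct critical values.

\begin{defi}
A fiber~$P$ is \emph{normal} if every simple closed curve contained in a leaf bounds a disc in~$P^\circ$.
\end{defi}

For a generic fiber it suffices to check this for regular closed leaves, since a separatrix loop is parallel to such leaves.

Let~$P$ be generic and normal. A non-compact leaf containing a saddle is either a cross or an arc with a loop. In the latter case the loop bounds a disc in~$P^\circ$, which we call a \emph{pocket}. In the former case, the two outgoing separatrices form an arc whose ends are negative poles or points of~$K$. These arcs are the edges of a graph~$\Gamma(P)\subset P$, and we include all negative poles among its vertices.

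\begin{lemm}\label{conn-lem}
Every negative pole is joined to~$K$ by a path in~$\Gamma(P)$.
\end{lemm}

\begin{proof}
The union of the compact leaves is open, and its frontier consists of the boundaries of pockets. The complement of the closed pockets in~$P^\circ$ is connected, so all its points lie on non-compact leaves. Identify all points of~$K$ with one another, and assign to each point of this complement the component of~$\Gamma(P)\cup K$ in which its leaf ends. This assignment is locally constant, since the two ends of a cross are joined by an edge. Hence it is constant.
\end{proof}

A \emph{slab} is a region between two fibers with disjoint interiors. It is a product~$P\times[0;1]$ pinched along~$K$. We call it \emph{straight} if the product structure can be chosen so that~$U$ meets it in vertical arcs.

\begin{lemm}\label{slab-lem}
Let~$P_t$, $t\in[0;1]$, be a general position family of fibers transverse to~$U$ that fills a straight slab, with~$P_0,P_1$ generic and normal. Then all~$P_t$ are normal, and the graph~$\Gamma(P_t)$ changes by an isotopy except at finitely many moments.

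At an exceptional moment, two edges~$ab,bc$ are replaced by~$ab,ac$. All these edges lie in a triangle~$abc$ that has no poles and no other edges inside. If a vertex of the triangle lies on~$K$, the corresponding edges end near this vertex.
\end{lemm}

\begin{proof}
Let~$c\subset P_t^\circ\cap D_\varphi$ be a simple closed curve, $0<t<1$. Move it within the slab to a nearby page transverse to~$P_0\cup P_1$. It bounds a disc~$d$ in that page. Every arc in which the page meets~$P_0\cup P_1$ has an end on~$U$. Hence~$d$ misses these arcs and~$K$, and meets~$P_0\cup P_1$ in closed leaves only.

Replace the subdiscs of~$d$ bounded by the outermost such leaves with discs in~$P_0^\circ\cup P_1^\circ$. This shows that~$c$ is contractible in the complement of~$U$ in the slab, and hence in~$P_t^\circ$. Thus, $P_t$ is normal.

All but finitely many~$P_t$ are generic. Each of the others has either one birth--death point or two critical points on the same level. The graph can be affected only if this point, or both these points, lie on a non-compact leaf~$\Lambda$. By normality, a regular neighborhood of~$\Lambda$, truncated near the poles, can be filled in to a disc~$N\subset P_t^\circ$. We can choose~$\partial N$ to consist of~$k$ entrance transversals, $k$ exit transversals, and~$2k$ segments of leaves, where~$k\leqslant3$.

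For nearby generic fibers, the total index of the critical points in~$N$ is~$1-k$. A pocket together with its saddle contributes zero, so there are~$k-1$ crosses in~$N$. By the argument of Lemma~\ref{conn-lem}, their edges connect all exits. So these edges form a tree on at most three exits, which implies the claim.
\end{proof}

The exceptional moments correspond to the flypes of~\cite{cd}. The counterpart of a bubble move is as follows.

Let~$P$ be generic and normal. Let an arc in a page~$D_\varphi$, with interior disjoint from~$P$, join a regular non-compact leaf of~$P$ to~$U$. Push a thin finger of a parallel copy of~$P$ along this arc and slightly across~$U$, keeping the finger transverse to the sphere~$D_\varphi\cup D_{\varphi+1/2}$. We say that the new fiber~$P'$, which we take generic, is obtained by \emph{creating a bubble}.

The fiber~$P'$ has two new poles of opposite signs. They are joined by a regular leaf~$\ell\subset D_{\varphi+1/2}$. In the slab between~$P$ and~$P'$, one arc of~$U$ is parallel to~$\ell$, and the others are vertical.

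The leaves are modified only in a small disc, which can be assumed to meet only regular non-compact leaves of~$P$, each of them once. A new closed leaf therefore lies in this disc. It misses the pushed leaf, which crosses the disc and contains both new poles. Thus, $P'$ is normal, and~$\Gamma(P)$ is naturally a subgraph of~$\Gamma(P')$.

\section{Normalizing a fibration}\label{norm-sec}
Let~$f:\mathbb S^3\setminus K\rightarrow\mathbb S^1$ define an open book with pages~$F_s$. By a \emph{circle} we mean a closed component of~$F_s\cap D_\varphi$ that is disjoint from~$U$ and along which the two surfaces are transverse.

\begin{prop}\label{norm-prop}
After an isotopy of~$U$ and~$g$ supported away from~$K$, and a small perturbation, the function~$f|_U$ is Morse with distinct critical values, almost all~$F_s$ are generic, and the following holds.
\begin{enumerate}
\item[(i)] Every circle in~$F_s$ bounds a disc in~$F_s\setminus U$.
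\item[(ii)] From each local maximum \emph(respectively, minimum\emph) of~$f|_U$ there issues a short arc in a page of~$g$ that meets no circles and along which~$f$ increases \emph(respectively, decreases\emph).
\end{enumerate}
\end{prop}

\begin{proof}
We cut circles by finger moves of~$U$. For a single surface this is standard (see~\cite{ik}), but here one finite system of fingers must serve all the~$F_s$.

\smallskip\noindent\emph{Step 1: centers.}
A \emph{center} is an interior local extremum of~$f|_{D_\varphi}$. A circle has linking number zero with~$K$, and~$K$ meets the pages positively. So the disc bounded by a circle in~$D_\varphi$ misses~$K$, and therefore contains a center.

Make~$f|_{D_0}$ Morse, join its centers to~$U$ by disjoint arcs in~$D_0\setminus K$, and shrink~$D_0$ along these arcs by an ambient isotopy. Now~$D_0$ has no centers.

Next, put~$U$ in general position. Near a critical point of~$f|_U$, use coordinates~$(w,x,t)$ in which~$g=\mathrm{const}+\arg(x+\mathrm it)/2\pi$. A local $C^1$-small perturbation and a suitable choice of such coordinates give
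$$f=\mathrm{const}+t\pm(w^2-x^2).$$
In this model the pages have only saddle tangencies with the fibers. So there are no centers near~$U$, and there are none near~$K$ either.

In general position, the centers form finitely many arcs~$z(\varphi)$, $\varphi\in(\varphi_-;\varphi_+)\subset(0;1)$, which end at birth--death points lying in distinct pages. Since~$f$ has no critical points, $f(z(\varphi))$ is strictly monotone. We describe the construction for an arc of local maxima on which~$f$ increases with~$\varphi$. For the other arcs, change the sign of~$f$, or of~$g$, or of both.

Enclose the closure of the arc in a thin tube~$W$, a disc times a slightly longer $\varphi$-interval, on which~$\partial f/\partial\varphi>0$. The tubes of different arcs are disjoint from each other and from~$K\cup U$. In~$W\cap D_\varphi$, choose a family of \emph{ascent arcs}, which lead from~$\partial W$ to~$z(\varphi)$ and along which~$f$ increases. Near a birth--death point, where~$f=\mathrm{const}(\varphi)+x^3-\lambda(\varphi)x-y^2$, use the negative $x$-axis.

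Call a circle in~$F_s\cap D_\varphi$ \emph{small} if it bounds a disc in~$F_s\cap W$ on which~$g\leqslant\varphi$. Choose~$\delta>0$ such that the $\delta$-neighborhoods of all birth--death levels are disjoint, and such that, for~$\varphi$ within~$\delta$ of~$\varphi_\pm$, every circle enclosing~$z(\varphi)$ and no other critical point is small. This is possible because these circles lie inside the separatrix loop of the nearby saddle. The disc in~$F_s$ is a graph over the disc in~$D_\varphi$.

Now choose a smooth strictly increasing function~$\tau(\varphi)<f(z(\varphi))$ on~$[\varphi_-;\varphi_+]$. By the Morse lemma, we can take it so close to~$f(z(\varphi))$ that, for~$\varphi$ not within~$\delta$ of~$\varphi_\pm$, every level curve crossing the ascent arc at a level~$\geqslant\tau(\varphi)$ is a small circle.

\smallskip\noindent\emph{Step 2: fins.}
Truncate the ascent arc at the level~$\tau(\varphi)$, and prolong it in the other direction to~$U$, avoiding~$K$ and all tubes. This can be done smoothly in~$\varphi$, and disjointly for different arcs of centers. Indeed, extend the tubes disjointly over the whole interval~$[0;1]$, so that they form a braid together with~$K$. Choose the prolongations in one page, and carry them along by isotopy extension. Each family starts at a fixed regular point of~$f|_U$, and~$f$ is constant on its initial segments.

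Take three close disjoint parallel copies of each family. By general position, no page has critical points of~$f$ on two of the three copies.

Away from~$K\cup U$ and from the tangencies of pages with fibers, fix a vector field~$\xi$ with~$df(\xi)=0$ and~$dg(\xi)=1$ that is a rotation about~$U$ near the starting points. Take a fine subdivision~$\varphi_-=\varphi_0<\ldots<\varphi_m=\varphi_+$, and put~$J_k=[\varphi_{k-1};\varphi_k]$. For each~$k$, select one of the three copies that stays at a definite distance from the tangencies over~$J_k$ and differs from the one selected for~$k-1$. Let~$\varepsilon_k$ be its arc in~$D_{\varphi_k}$, ending at the level~$\tau(\varphi_k)$.

The \emph{fin}~$\Sigma_k$ is the surface swept out by~$\varepsilon_k$ under the flow of~$\xi$ over the interval~$J_k$. If the subdivision is fine, the fins are close to the selected families. After a slight shift that makes all starting points distinct, all the fins are disjoint. Let~$V_k$ be a thin neighborhood of~$\varepsilon_k$ in~$D_{\varphi_k}\cup D_{\varphi_k+1/2}$. We may assume that
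\begin{equation}\label{tip-eq}
f<\tau(\varphi_k)\text{ on }V_l\cap W\text{ whenever }l<k.
\end{equation}

We claim the following.
\begin{itemize}
\item[$(*)$] A circle~$c\subset F_s\cap D_\varphi$ that misses all fins bounds a disc in~$F_s$ that lies in one of the tubes and misses all the~$V_l$.
\end{itemize}

Let~$d\subset D_\varphi$ be the disc bounded by~$c$, let~$z(\varphi)\in d$ be a center, and let~$\varphi\in[\varphi_{k-1};\varphi_k)$. The arc~$\Sigma_k\cap D_\varphi$ starts on~$U$, so it lies outside~$d$. Its tip is at the level~$\tau(\varphi_k)$ and is joined to~$z(\varphi)$ by a short increasing arc running along the ascent arc. This short arc must cross~$c$, so~$s>\tau(\varphi_k)$.

If~$\varphi$ is not within~$\delta$ of~$\varphi_\pm$, it follows that~$c$ is small. If no center in~$d$ has this property, then~$d$ contains just one center, by the choice of~$\delta$. By the index formula~$d$ has no saddles, and~$c$ is small again.

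The disc in~$F_s\cap W$ bounded by~$c$ misses~$V_l$ for~$l\geqslant k$, since~$g\leqslant\varphi<\varphi_k$ on it. It misses~$V_l$ for~$l<k$ by~\eqref{tip-eq}. The fins of the other arcs of centers avoid~$W$. This proves~$(*)$.

\smallskip\noindent\emph{Step 3: fingers.}
Fix a fin~$\Sigma_k$. Take coordinates~$(\rho,y)$ near~$\varepsilon_k$ in~$D_{\varphi_k}$ such that~$\varepsilon_k=\{0\leqslant\rho\leqslant L,\ y=0\}$. Near~$U$, let~$\rho$ be the distance to~$U$ and let~$y=f-\mathrm{const}$. Extend them invariantly under~$\xi$, and put~$\zeta=\rho e^{2\pi\mathrm i(g-\varphi_k)}$.

The fin is a closed sector of radius~$L$ in the plane~$y=0$. It has a neighborhood~$B_k=Y\times(-\eta;\eta)$, where~$Y\subset\mathbb C$ is the union of a slightly larger open sector and a small disc about~$0$. We choose these \emph{boxes} disjoint from each other and from~$K$, and shrink~$V_k$ to~$B_k\cap\{\mathop{\mathrm{Im}}\zeta=0\}$.

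In~$B_k$, the function~$f$ depends only on~$(\rho,y)$ and has no critical points. Hence every component~$S$ of~$F_s\cap B_k$ is a disc lying over a level arc in the $(\rho,y)$-rectangle. Each level set of~$g|_S$ is connected, and~$S\cap V_k$ is a single proper arc.

Choose a smooth family~$\chi_y$ of compactly supported diffeomorphisms of~$Y$ that preserve~$\mathop{\mathrm{Im}}\zeta$ and are the identity for~$|y|$ close to~$\eta$. Require~$\chi_0$ to take~$0$, and all points of~$Y$ with~$g\in J_k$, out of the disc~$|\zeta|\leqslant L$. This is achieved by pushing in the positive real direction, since~$\varphi_k\in J_k$.

Apply the diffeomorphism~$(\zeta,y)\mapsto(\chi_y(\zeta),y)$ to~$U$ and~$g$ in every box, and denote the results by~$U'$ and~$g'$. A general choice of the~$\chi_y$ ensures the genericity assertions of the proposition. We have~$U'\cap B_k\subset V_k$. In~$B_k$, the function~$g'$ takes the values~$\varphi_k$ and~$\varphi_k+1/2$ exactly on~$V_k\setminus U'$, and it takes no value from~$J_k$ on~$\{y=0,\ |\zeta|\leqslant L\}$.

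Let~$c'\subset F_s$ be a circle for~$g'$. If it lies in one of the discs~$S$, then it misses the arc~$S\cap V_k$. So it bounds a disc in~$S$ disjoint from~$U'$.

Suppose that~$c'$ lies in none of these discs. Whenever it enters a disc~$S$, it must leave at the other end of the same level arc of~$g|_S$, since~$g'=g$ near~$\partial S$. So~$c'$ coincides outside the boxes with a circle~$c$ for~$g$.

The circle~$c$ misses the fins. Indeed, suppose it meets~$\Sigma_k$ in~$S$ at a point with~$\rho=\rho_0$. The arc~$\{\rho=\rho_0,\ y=0\}$ separates the entrance of~$c'$ into~$S$ from its exit. But~$g'$ omits~$J_k$ on this arc, a contradiction.

By~$(*)$, the circle~$c$ bounds a disc in~$F_s\setminus U'$ and misses all the~$V_l$. In each~$S$, the arcs of~$c$ and~$c'$ lie on the same side of~$S\cap V_k$. Thus, $c'$ is homotopic to~$c$ in~$F_s\setminus U'$, which proves~(i).

We have also shown that all circles for~$g'$ lie in the union of the tubes and boxes and miss every~$V_k$. A critical point of~$f|_{U'}$ either is an old one, and lies away from the tubes and boxes, or belongs to some~$V_k$. In the first case, any page transverse to the fiber and pointing in the required direction contains an arc as in~(ii). In the second case such an arc exists in~$V_k$, because~$f|_{V_k}$ has no critical points.
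\end{proof}

\begin{coro}\label{cycle-cor}
There is a cyclic sequence of generic normal fibers with disjoint interiors such that each slab between neighbors is either straight or the slab of a bubble.
\end{coro}

\begin{proof}
Apply Proposition~\ref{norm-prop}. For each critical point of~$f|_U$, take a generic~$F_s$ just above it if it is a maximum, and just below it if it is a minimum. This fiber is normal by~(i), and we can choose it to meet the arc from~(ii) at a regular leaf, which is then non-compact. Add the fiber obtained from it by creating a bubble along this arc. The bubble slabs contain all critical points of~$f|_U$, and the remaining slabs are straight. If~$f|_U$ has no critical points, take any two generic fibers~$F_s$.
\end{proof}

\section{Removing negative poles}\label{neg-sec}
\begin{theo}\label{exch-thm}
Every fibered link is isotopic to a closed braid~$K$ whose axis is positively transverse to the pages of an open book with binding~$K$.
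\end{theo}

We first describe the basic operation. Let~$P_1,\ldots,P_m$ be a cyclic sequence of fibers with disjoint interiors, and let~$T\subset\Gamma(P_i)$ be a tree that meets~$K$ in exactly one point. The tree consists of sinks and of entire unstable manifolds of saddles. So it has an arbitrarily thin neighborhood~$\Delta\subset P_i$ whose frontier is transverse to the leaves, which enter~$\Delta$. This neighborhood is a half-disc with a short \emph{base}~$\Delta\cap K$.

To \emph{push along~$T$} means to replace the base by the frontier of~$\Delta$ in~$K$, to remove~$\Delta$ from~$P_i$, and to add a parallel copy of~$\Delta$ to every other~$P_j$. The new link is isotopic to~$K$. It is a closed braid, since the leaves of~$P_i\setminus\Delta$ exit through it.

The new surfaces are fibers with disjoint interiors. The copies of~$\Delta$ enter them with the reversed orientation, so the poles in these copies are positive. The two slabs adjacent to~$P_i$ remain the same manifolds, but in each of them~$\Delta$ is transferred from one of the two bounding fibers to the other. Every other slab gains a piece~$\Delta\times[0;1]$ in which~$U$ is vertical.

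A \emph{forest} of a generic normal fiber~$P$ is a subgraph of~$\Gamma(P)$ that contains all negative poles and whose components are trees meeting~$K$ exactly once. Forests are the spanning trees of the graph obtained by identifying all points of~$K$. So they exist by Lemma~\ref{conn-lem}, and any two are related by exchanging one edge at a time.

Let~$M$ be the slab between~$P$ and~$P'$, and let~$M^\circ$ be the exterior of~$U$ in it. In this section, the superscript~$\circ$ on a surface means that small open discs about the poles are removed. Let~$\Delta\subset P$ and~$\Delta'\subset P'$ be neighborhoods of forests, with disjoint bases. We call the two forests \emph{matched} if~$M^\circ$ is a product with one end
$$Q=(P^\circ\setminus\Delta)\cup\Delta'^\circ.$$
This means that~$M$ becomes straight after pushing along both forests. In particular, the condition is symmetric in~$P$ and~$P'$.

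\begin{lemm}\label{match-lem}
Two forests are matched in each of the following cases.
\begin{enumerate}
\item[(i)] The slab is straight, and the following holds after~$P'$ is identified with~$P$. For every component~$N$ of~$\Delta$, one can isotope~$\Delta'$, relative to~$K$ and the poles, so that it contains a subdisc of~$N$ enclosing all poles of~$N$, together with an arc that joins this subdisc to~$K$ and is otherwise disjoint from~$\Delta$.
\item[(ii)] The fiber~$P$ is obtained from~$P'$ by creating a bubble, and its forest is obtained from that of~$P'$ by adding an edge at the new negative pole.
\end{enumerate}
\end{lemm}

\begin{proof}
In both cases~$M^\circ$ is a handlebody, $Q$ is connected, and~$\chi(Q)=\chi(M^\circ)$. So, if the homomorphism~$\pi_1(Q)\rightarrow\pi_1(M^\circ)$ is onto, it is an isomorphism, both groups being free of the same rank. Stallings' theorem (see~\cite[Theorem~10.2]{he}) says that a compact irreducible orientable three-manifold is a product over a connected subsurface of its boundary whose inclusion induces an isomorphism of fundamental groups. It therefore suffices to show that the image~$G$ of~$\pi_1(Q)$ is the entire group.

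(i) We have~$\pi_1(M^\circ)=\pi_1(P^\circ)$. Each component~$N$ of~$\Delta$ has connected frontier. So this group is generated by~$\pi_1(P^\circ\setminus\Delta)$ and the groups~$\pi_1(N^\circ)$, each connected to the base point by an arbitrary path in~$P^\circ\setminus\Delta$. The first group lies in~$G$ by definition, and the others do by hypothesis.

(ii) The group~$\pi_1(M^\circ)$ is the quotient of~$\pi_1(P^\circ)$ by the loop encircling the leaf~$\ell$ that joins the new poles. The forest meets this regular leaf only at its end. The loop around the new positive pole lies in~$P^\circ\setminus\Delta$. Hence~$G$ also contains the loop around the new negative pole, approached along~$\ell$.

Therefore, $G$ contains the image of the fundamental group of the complement in~$P^\circ$ of the old forest. The remaining generators come from~$\Delta'$ as in~(i).
\end{proof}

Case~(i) applies, in particular, when~$\Delta'$ is obtained from~$\Delta$ by an isotopy that fixes the poles and shifts each base only slightly, in either direction.

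\begin{proof}[Proof of Theorem~\ref{exch-thm}]
By Alexander's theorem, we may assume that the link is a closed braid. Take the sequence of fibers from Corollary~\ref{cycle-cor}, and fill its straight slabs as in Lemma~\ref{slab-lem}. We will refine it to a sequence~$P_1,\ldots,P_m$ of generic normal fibers, and choose forests~$T_i^-,T_i^+$ of each~$P_i$ such that
\begin{enumerate}
\item $T_i^+$ and~$T_{i+1}^-$ are matched;
\item $T_i^-$ and~$T_i^+$ coincide or differ by an exchange of one edge.
\end{enumerate}

For a bubble slab, take any forest on the side without the bubble. It extends to a forest on the other side by one edge, and Lemma~\ref{match-lem}(ii) applies.

For an exceptional moment at which~$ab,bc$ are replaced by~$ab,ac$, take one fiber just before it and one just after it. On the first, choose a forest that contains~$ab$, unless both~$a$ and~$b$ lie on~$K$. If this forest does not contain~$bc$, use the same forest on the second fiber. Otherwise, replace~$bc$ by~$ac$. There are three cases to consider.

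\smallskip\noindent\emph{Case 1}: $a$ and~$b$ are poles. The neighborhoods of the two forests are isotopic, with only slight shifts of the bases.

\smallskip\noindent\emph{Case 2}: $a,b\in K$. One subtree is joined to~$K$ by the arc~$bc$ in the first forest and by the arc~$ac$ in the second, and these arcs have disjoint interiors. The other components are unchanged.

\smallskip\noindent\emph{Case 3}: exactly one of~$a,b$ lies on~$K$. One of the forests has two components ending near this point, and in the other forest they are merged into one. Take the former for~$\Delta$ and the latter for~$\Delta'$. The two components of~$\Delta$ and the base of the merged component of~$\Delta'$ lie in a common half-disc, to which the merged component is isotopic. Within this half-disc, that base can be joined to each of the two components by an arc in the complement of~$\Delta$.

\smallskip
In all three cases Lemma~\ref{match-lem}(i) applies.

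On each remaining stretch the graph changes by an isotopy. Insert fibers there so densely that every forest is matched with its continuation to the next fiber. Insert enough of them to pass, by one exchange per fiber, from the forest already chosen at one end of the stretch to that chosen at the other. This gives~(1) and~(2). By general position, the forests of different fibers end at distinct points of~$K$.

Let~$T_i^0$ be the union of those components of~$T_i^-\cap T_i^+$ that meet~$K$. First, push along~$T_i^0$ in every~$P_i$. This removes all negative poles from the fibers with~$T_i^-=T_i^+$.

For each other~$i$ we have~$T_i^\pm=T_i^0\cup S\cup e^\pm$, where~$S$ is a tree containing all remaining negative poles. After the first pushes, the edges~$e^-$ and~$e^+$ join~$S$ to two distinct points of the new link. Replace this fiber by two close parallel copies of it. Push along~$S\cup e^-$ in the copy facing~$P_{i-1}$, and along~$S\cup e^+$ in the copy facing~$P_{i+1}$. The thin slab between the two copies becomes straight by Lemma~\ref{match-lem}(i), as in Case~2.

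In the slab between~$P_i$ and~$P_{i+1}$, the combined effect of all the pushes is to transfer neighborhoods of~$T_i^+$ and~$T_{i+1}^-$ to the opposite sides, and to add some product pieces in which~$U$ is vertical. So this slab becomes straight by~(1).

Now all slabs are straight and all poles are positive. The product structures of the slabs combine into the required open book.
\end{proof}

The last ingredient is the following part of the main theorem of~\cite{bo}, which builds on work of M.\,Rampichini. Its hypothesis is called \emph{generalised exchangeability} there.

\begin{theo}[\cite{bo}]\label{bode-thm}
Let~$K$ be a fibered link and let~$U$ be an unknot in~$\mathbb S^3$. Suppose that each of them is positively transverse to the pages of an open book whose binding is the other. Then~$K$ is isotopic to the closure of a P-fibered braid.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
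By Theorems~\ref{exch-thm} and~\ref{bode-thm}, every fibered link is the closure of a P-fibered braid. By Proposition~\ref{walk-prop}, it has a monic rectangular diagram.
\end{proof}

\end{document}
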